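# The Penrose–Yukich central limit theorem for stationary determinantal processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for weakly stabilizing functionals of any stationary determinantal point process with Hermitian kernel. No decay of the kernel and no rate of stabilization is assumed. We also give a geometric criterion for the variance to be of volume order. It applies to every translation-invariant kernel and to the Ginibre kernel. For these processes, the length of the minimal spanning tree (in dimension at least two), the number of percolation clusters, and the persistent Betti numbers at all radii have nondegenerate Gaussian fluctuations.

## 1. Introduction

### 1.1 The problem and previous results

Kesten and Lee [KL], and Alexander [Al] in the plane, proved that the length of the minimal spanning tree on Poisson points is asymptotically normal. Penrose and Yukich [PY] found the general principle behind this. A functional of a Poisson process satisfies a central limit theorem (CLT) as soon as the cost of adding one point has bounded moments and converges as the window grows. Because no rate of convergence is needed, the principle covers cluster counts, Betti numbers [YSA] and persistent Betti numbers [HST] at all radii, including critical ones. Hirsch, Otto and Svane [HOS] extended it to Gibbs processes dominated by a subcritical Poisson model; see also [Ta].

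We prove this principle for determinantal processes. Their linear statistics are well understood [CL, So, BD]. For nonlinear functionals, the strongest results known to me are the following.

- Poinas, Delyon and Lavancier [PDL] treat finite-range functionals when the kernel decays at a sufficient polynomial rate. See [BL] for earlier work on sums over tuples.
- Błaszczyszyn, Yogeshwaran and Yukich [BYY1, BYY2] treat sums of scores. They require both the correlations of the process and the localization error of the scores to decay faster than every power.
- Cong, Xia and Yukich [CXY] obtain rates of convergence and allow a polynomial rate of stabilization, under an exponential mixing assumption on the process.

These theorems assume a lower bound on the variance in order to obtain a nondegenerate limit. Such a bound is delicate for projection kernels, where the number of points has variance of smaller order than the volume. For such kernels, the variance of pair statistics was studied recently in [FH, Bj]. To my knowledge, even for the Ginibre process, no CLT was known for the minimal spanning tree, or for cluster counts and Betti numbers at general radii.

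### 1.2 New results

Throughout, $X$ is a determinantal process on $\mathbb R^d$ whose kernel defines a Hermitian, locally trace class operator $0\le K\le I$ on $L^2(\mathbb R^d)$. We assume that the law of $X$ is translation invariant, with intensity $\rho\in(0,\infty)$.

Write $X_A=X\cap A$ and $N(A)=\#X_A$. Let $\mathbb P_0$ be the Palm distribution, under which $0\in X$. A *cube* is a set $a+[0,\ell)^d$. A *functional* is a measurable, translation-invariant, real function $H$ of finite subsets of $\mathbb R^d$. For $x\in\xi$, and for a cube $V\ni0$, put
$$D_xH(\xi)=H(\xi)-H(\xi\setminus\{x\}),\qquad \Delta_V=D_0H(X_V).$$

We call $H$ **weakly stabilizing** if

- **(S1)** $\sup_{V\ni0}\mathbb E_0\Delta_V^2<\infty$;
- **(S2)** $\Delta_V$ converges in $L^2(\mathbb P_0)$ to some $\Delta$ as $\operatorname{dist}(0,V^c)\to\infty$.

Convergence in probability, together with bounded moments of some order $p>2$, suffices.

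**Theorem 1.** *Let $H$ be weakly stabilizing. There is $\sigma^2\in[0,\rho\,\mathbb E_0\Delta^2]$ such that, for any cubes $V_1,\dots,V_q$, the vector*
$$n^{-d/2}\big(H(X_{nV_i})-\mathbb EH(X_{nV_i})\big)_{i\le q}$$
*converges in distribution, as $n\to\infty$, to a centred Gaussian vector with covariances $\sigma^2|V_i\cap V_j|$. The covariances converge as well.*

Call $K$ **regular** if its kernel has the following three properties:

- it is continuous;
- $\det[K(x_i,x_j)]>0$ for any distinct points $x_1,\dots,x_k$;
- for each $a$ there is a measurable $u_a$ with $|u_a|=1$ and $K(x+a,y+a)=u_a(x)K(x,y)\overline{u_a(y)}$.

Every translation-invariant kernel is regular. Indeed, it equals $\int e^{2\pi i\theta\cdot(x-y)}\phi(\theta)\,d\theta$ for some nonzero integrable $0\le\phi\le1$, and a nonzero exponential sum vanishes only on a null set. This includes the sine kernel.

The Ginibre kernel $\pi^{-1}e^{z\bar w-|z|^2/2-|w|^2/2}$ is also regular. Take $u_a(z)=e^{i\operatorname{Im}(z\bar a)}$; strict positivity follows from the power series and the Vandermonde determinant.

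We say that $H$ has a **shielded move** if there are a cube $B$, an open ball $A\subset B$, an integer $k\ge2$, and a positive-measure set $Z$ of $(k-1)$-tuples of distinct points of $B\setminus A$, such that each $\zeta\in Z$ satisfies:

1. for all $x,y\in A$ and all finite $\eta\subset B^c$,
$$H(\eta\cup\zeta\cup\{x\})-H(\eta\cup\zeta\cup\{y\})=H(\zeta\cup\{x\})-H(\zeta\cup\{y\});$$
2. the function $x\mapsto H(\zeta\cup\{x\})$ is not a.e. constant on $A$.

Call $H$ **additive** if $H(\emptyset)=0$ and, for some $R$, we have $H(\xi\cup\eta)=H(\xi)+H(\eta)$ whenever $\operatorname{dist}(\xi,\eta)>R$.

**Theorem 2.** *(a) If $K$ is regular and $H$ has a shielded move, there is $c>0$ such that $\operatorname{Var}H(X_W)\ge c|W|$ for all sufficiently large cubes $W$.*

*(b) An additive functional has a shielded move unless, for every $k$, it equals $kH(\{0\})$ on Lebesgue-almost every $k$-point set.*

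So among additive functionals, only multiples of the number of points can have variance of smaller order than the volume.

For a finite set $\xi$, let $\xi^r$ be the union of the closed balls of radius $r$ centred at its points. Let $\beta_j^{r,s}(\xi)$ be the rank of the map induced by $\xi^r\subset\xi^s$ on $j$-th homology over a fixed field. Thus $\beta_j^{r,r}$ is a Betti number, and $\beta_0^{r,r}$ counts clusters.

**Corollary 3.** *Theorem 1 applies to*

- *$\sum_{e\in\mathrm{MST}(\xi)}|e|^\alpha$, the weighted length of the minimal spanning tree, for all $d\ge2$ and $\alpha>0$;*
- *$\beta_j^{r,s}$, for all $d\ge 1$, $0\le j\le d-1$ and $0<r\le s$.*

*If $K$ is regular, then $\sigma^2>0$ in every case.*

**Corollary 4.** *Let $d=1$, and let $g(X)$ be a bounded measurable function of $X\cap[0,R]$. Put $S_T=\int_0^T(g(X-u)-\mathbb Eg)\,du$. Then $(n^{-1/2}S_{nt})_{t\in[0,1]}$ converges in law in $C[0,1]$ to $\sigma_g$ times a Brownian motion, for some $\sigma_g\ge0$.*

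*If $K$ is regular and $\sigma_g=0$, there is a constant $c$ such that almost surely $S_T=c\,(N([0,T))-\rho T)+O(1)$.*

Bufetov and Dymov [BD] showed that the counting statistic of the sine process obeys a functional limit theorem quite unlike Donsker's. By Corollary 4, it is essentially the only exception among ergodic integrals of bounded local observables.

### 1.3 Method

We follow the strategy that [BD] uses for linear statistics. Cumulants are written as traces and bounded through $\|K\|\le1$, without pointwise estimates on the kernel. A variance inequality then extends the CLT from a dense class of observables to rough ones.

We need a nonlinear version of each step. A decoupling by random signs carries the trace bound over to local polynomials (Section 3). A Poincaré inequality replaces the $H^{1/2}$ variance bound of [BD] (Section 2). The operator form of that inequality, combined with the uncertainty principle, gives Theorem 2. The method gives no rate of convergence in Theorem 1.

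## 2. A Poincaré inequality

Inner products are antilinear in the first argument. Let $W$ be a bounded Borel set. Let $\lambda_j\in(0,1]$ be the nonzero eigenvalues of $K_W=1_WK1_W$, with orthonormal eigenfunctions $\varphi_j$.

By [HKPV, Theorem 7], $X_W$ can be sampled in two steps. First choose independent Bernoulli variables $\omega_j$ with means $\lambda_j$. Then sample the determinantal process of the projection onto $\operatorname{span}\{\varphi_j:\omega_j=1\}$. In particular, $N(W)$ has all exponential moments, and
$$\operatorname{Var}N(W)\le\rho|W|,\qquad \mathbb P(N(W)=0)\le e^{-\rho|W|}.\tag{1}$$

The event $\{\omega_j=0\text{ for all }j>m\}$ has probability $p_m\to1$. Conditioning on it gives the determinantal process $X^{(m)}$ with kernel
$$K^{(m)}(x,y)=\sum_{j\le m}\lambda_j\varphi_j(x)\overline{\varphi_j(y)}.$$
Consequently
$$\operatorname{Law}(X^{(m)})\le p_m^{-1}\operatorname{Law}(X_W),\qquad X^{(m)}\to X_W\text{ in total variation}.\tag{2}$$
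If $K_W$ has finite rank, we simply take $m$ to be the rank.

We dilate $K^{(m)}$ to a projection, as in [Ly]. Let $\widehat W=W\sqcup\{1,\dots,m\}$, with counting measure on the added points. The functions $\psi_j=\sqrt{\lambda_j}\,\varphi_j+\sqrt{1-\lambda_j}\,1_{\{j\}}$ are orthonormal. Let $P$ be the projection onto their span, and put
$$\Psi(x_1,\dots,x_m)=(m!)^{-1/2}\det[\psi_j(x_i)].$$
Laplace expansion and the Cauchy–Binet formula give, for $\xi,\xi'\in\widehat W^r$,
$$\frac{m!}{(m-r)!}\int_{\widehat W^{m-r}}\Psi(\xi',\eta)\overline{\Psi(\xi,\eta)}\,d\eta=\det[P(\xi'_i,\xi_j)].\tag{3}$$
Since $P=K^{(m)}$ on $W\times W$, the points in $W$ of a sample from $|\Psi|^2$ have the law of $X^{(m)}$.

Let $\Pi$ be the orthogonal projection of $L^2(\widehat W^m)$ onto $\Psi^\perp$.

**Lemma 5.** *Let $O$ be a bounded operator on $L^2(\widehat W^m)$ that commutes with permutations of the coordinates. For each $i$, let $O^{(i)}$ be a bounded operator acting only on the coordinates other than $x_i$. Then*
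$$\|\Pi O\Psi\|^2\le\sum_{i=1}^m\|(O-O^{(i)})\Psi\|^2.$$

*Proof.* Let $P_i$ denote $P$ acting on $x_i$. The antisymmetric elements of $(\operatorname{ran}P)^{\otimes m}$ are the multiples of $\Psi$. Since $O\Psi$ is antisymmetric, it follows that $\Pi O\Psi=(I-P_1\cdots P_m)O\Psi$.

Commuting projections satisfy $I-P_1\cdots P_m\le\sum_i(I-P_i)$. Hence
$$\|\Pi O\Psi\|^2\le\sum_i\|(I-P_i)O\Psi\|^2.$$
Finally, $(I-P_i)O^{(i)}\Psi=O^{(i)}(I-P_i)\Psi=0$, so we may replace $O$ by $O-O^{(i)}$ in the $i$-th term. ∎

**Proposition 6.** *For every measurable real function $F$ of finite subsets of $W$,*
$$\operatorname{Var}F(X_W)\le\mathcal E_W(F):=\mathbb E\sum_{x\in X_W}\big(D_xF(X_W)\big)^2.$$
*In particular, $F(X_W)\in L^2$ if $\mathcal E_W(F)<\infty$.*

*Proof.* Suppose first that $F$ is bounded. Let $O$ be multiplication by $F(\{x_1,\dots,x_m\}\cap W)$, and let $O^{(i)}$ be the same with $x_i$ omitted. Lemma 5 is then the desired inequality for $X^{(m)}$. Let $m\to\infty$, using (2).

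In general, let $F_t$ be $F$ truncated to $[-t,t]$, so that $\mathcal E_W(F_t)\le\mathcal E_W(F)$. For an independent copy $X'$ of $X$,
$$\tfrac12\mathbb E\big(F_t(X_W)-F_t(X'_W)\big)^2\le\mathcal E_W(F).$$
Now apply Fatou's lemma. ∎

On a finite ground set, Proposition 6 also follows from the spectral gap of the down-up walk [ALOV].

A *count polynomial* on a cube $B$ is a real polynomial in finitely many variables $\#(\xi\cap A_i)$, with Borel sets $A_i\subset B$.

**Lemma 7.** *If $\mathcal E_B(F)<\infty$, then $\inf_p\mathcal E_B(F-p)=0$, where $p$ ranges over count polynomials on $B$.*

*Proof.* Note that $\mathcal E_B^{1/2}$ is a seminorm. We have $|D_x(F-F_t)|\le|D_xF|$, and the left side tends to zero pointwise. By dominated convergence, we may assume that $F$ is bounded.

Define a finite measure on configurations by
$$\nu(\cdot)=\mathbb E\sum_{x\in X_B}\big(1\{X_B\in\cdot\}+1\{X_B\setminus\{x\}\in\cdot\}\big).$$
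Then $\mathcal E_B(G)\le2\int G^2d\nu$ for every $G$.

Counts in dyadic subcubes generate the $\sigma$-field. By martingale convergence, $F$ is therefore an $L^2(\nu)$-limit of functions of finitely many counts. These counts have all exponential moments under $\nu$, and polynomials are dense in $L^2$ of any finite measure on $\mathbb R^r$ with exponential moments. ∎

## 3. Cumulants of local polynomials

Write $X(f)=\sum_{x\in X}f(x)$, and let $\kappa$ denote the joint cumulant.

**Lemma 8.** *For bounded, compactly supported real functions $f_1,\dots,f_k$,*
$$|\kappa(X(f_1),\dots,X(f_k))|\le C_k\,\mathbb EX(|f_1|)\prod_{i\ge2}\|f_i\|_\infty,$$
*where $C_k$ depends only on $k$.*

*Proof.* Let $W$ contain the supports, and put $A_f=K_W^{1/2}fK_W^{1/2}$. The trace formula for cumulants [BD, Lemma 3.1], obtained by expanding $\log\mathbb Ee^{X(f)}=\log\det(I+A_{e^f-1})$, states that
$$\kappa(X(f_1),\dots,X(f_k))=\sum_{j=1}^k\frac{(-1)^{j+1}}j\sum_{(b_1,\dots,b_j)}\operatorname{tr}\big(A_{f_{b_1}}\cdots A_{f_{b_j}}\big).$$
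The inner sum is over ordered partitions of $\{1,\dots,k\}$ into nonempty sets, and $f_b=\prod_{i\in b}f_i$.

The operator norm of $A_f$ is at most $\|f\|_\infty$. Its trace norm is at most $\operatorname{tr}A_{f^+}+\operatorname{tr}A_{f^-}=\mathbb EX(|f|)$. Use the trace norm for the factor containing $f_1$, and the operator norm for the others. ∎

The next proposition shows that a bound of this type survives local multiplication. It is related in spirit to the bounds for graph sums of matrices in [MS].

**Proposition 9.** *Let $(B_z)_{z\in\Lambda}$ be finitely many disjoint bounded Borel sets with $\mathbb EN(B_z)\le M$. For $1\le a\le k$ and $z\in\Lambda$, let*
$$Y_{a,z}=\prod_{l=1}^{m_a}X(f_{a,l,z}),$$
*where $m_a\ge1$ and the $f_{a,l,z}$ are real with $|f_{a,l,z}|\le1_{B_z}$. Then, for every $z_1\in\Lambda$,*
$$\Big|\kappa\Big(Y_{1,z_1},\sum_zY_{2,z},\dots,\sum_zY_{k,z}\Big)\Big|\le C,$$
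*where $C$ depends only on $M$ and $m_1+\dots+m_k$.*

*Proof.* Call a pair $s=(a,l)$ a *slot*, and write $a(s)=a$. A partition $\pi$ of the slots defines a bipartite multigraph. Its vertices are the indices $a$ and the blocks $b\in\pi$. Each slot $s$ is an edge joining $a(s)$ to the block containing $s$.

By the formula for cumulants of products [LS], the cumulant in question is the sum, over those $\pi$ whose graph is connected, of
$$T_\pi=\sum_{z_2,\dots,z_k}\ \prod_{b\in\pi}\kappa\big(X(f_{s,z_{a(s)}}):s\in b\big).$$
Fix such a $\pi$, and choose a spanning tree of its graph, rooted at the index $1$.

*Removing the edges outside the tree.* Take independent uniform signs $\varepsilon_s(w)$, for all non-tree slots $s$ and all $w\in\Lambda$. Put $g_s=\sum_w\varepsilon_s(w)f_{s,w}$. Since the $B_w$ are disjoint,
$$\|g_s\|_\infty\le1,\qquad \mathbb E_\varepsilon[\varepsilon_s(z)g_s]=f_{s,z}.$$
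Let $\theta_a(z)$ be the product of $\varepsilon_s(z)$ over the non-tree slots with $a(s)=a$.

Define $T_\pi(\varepsilon)$ from $T_\pi$ by putting $g_s$ in each non-tree slot and inserting the factor $\prod_a\theta_a(z_a)$ in the sum. Cumulants are taken with the signs held fixed. Every slot occurs exactly once, so multilinearity gives $T_\pi=\mathbb E_\varepsilon T_\pi(\varepsilon)$.

*Summing along the tree.* Fix the signs. Let $s_b$ be the tree edge joining a block $b$ to its parent. Starting from the leaves, define
$$u_a(z)=\theta_a(z)\prod_{b\text{ child of }a}v_b(z),\qquad v_b(z)=\kappa\big(X(f_{s_b,z}),\ (X(h_s))_{s\in b\setminus\{s_b\}}\big).$$
Here $h_s=g_s$ if $s$ is not in the tree, and $h_s=\sum_wu_{a(s)}(w)f_{s,w}$ if $s$ is a tree edge joining $b$ to a child.

In $T_\pi(\varepsilon)$, the variable $z_a$ appears only in $\theta_a$ and in the tree edges at $a$. Summing out the variables from the leaves therefore gives $T_\pi(\varepsilon)=u_1(z_1)$.

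For a tree edge $s$ leading from a block to a child, disjointness gives $\|h_s\|_\infty\le\|u_{a(s)}\|_\infty$. So Lemma 8 yields
$$\|v_b\|_\infty\le C_{\#b}\,M\prod_{a\text{ child of }b}\|u_a\|_\infty.$$
By induction, $|u_1(z_1)|\le\prod_{b\in\pi}(C_{\#b}M)$. Average over the signs and sum over $\pi$. ∎

## 4. Proof of Theorem 1

For $L>0$ and $z\in\mathbb Z^d$, let $B_z=Lz+[0,L)^d$. We call these cubes *cells*. Given a count polynomial $p$ on $B_0$, put
$$Y_z=p(X_{B_z}-Lz),\qquad Y(W)=\sum_{z:\,B_z\subset W}Y_z.$$

**Step 1: the CLT for $Y$.** Expand $p$ into monomials and apply Proposition 9, absorbing each coefficient $c_w/\|c\|_\infty$ into one factor. For $k\ge2$ and every finitely supported real family $(c_w)$, this gives
$$\Big|\kappa\Big(Y_z,\underbrace{\textstyle\sum_wc_wY_w,\dots,\sum_wc_wY_w}_{k-1}\Big)\Big|\le C(k,p,L,\rho)\,\|c\|_\infty^{k-1}.\tag{4}$$

Taking $k=2$ and suitable signs $c_w$ shows that $\gamma(w)=\operatorname{Cov}(Y_0,Y_w)$ is absolutely summable. By stationarity and dominated convergence,
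$$n^{-d}\operatorname{Cov}\big(Y(nV),Y(nV')\big)\to\sigma_p^2|V\cap V'|,\qquad \sigma_p^2=L^{-d}\sum_w\gamma(w).$$
By (4), the $k$-th cumulant of any fixed linear combination of the variables $n^{-d/2}Y(nV_i)$ is $O(n^{d-kd/2})$. This tends to zero for $k\ge3$. By the method of moments, the centred vector converges to a Gaussian vector with covariances $\sigma_p^2|V_i\cap V_j|$.

**Step 2: cutting $H$ into cells.** With norms taken in $L^2(\mathbb P_0)$, put
$$M=\sup_{V\ni0}\|\Delta_V\|,\qquad \mu(R)=\sup\{\|\Delta_V-\Delta\|:\operatorname{dist}(0,V^c)\ge R\}.$$
Then $M<\infty$ and $\mu(R)\to0$.

Let $W=nV$ and $G(\xi)=\sum_{B_z\subset W}H(\xi\cap B_z)$. Write $B(x)$ for the cell containing $x$. The Campbell–Mecke formula gives
$$\mathcal E_W(H-G)=\rho\int_W\big\|\Delta_{W-x}-1_{\{B(x)\subset W\}}\Delta_{B(x)-x}\big\|^2\,dx.$$
The integrand is always at most $4M^2$. It is at most $4\mu(\sqrt L)^2$ when $B(x)\subset W$ and $\operatorname{dist}(x,B(x)^c)\ge\sqrt L$. The remaining points occupy a fraction at most $2d/\sqrt L+o(1)$ of $W$. Hence
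$$\limsup_{n\to\infty}n^{-d}\mathcal E_{nV}(H-G)\le4\rho|V|\Big(\mu(\sqrt L)^2+\frac{2dM^2}{\sqrt L}\Big).\tag{5}$$

**Step 3: conclusion.** Given $\epsilon>0$, choose $L$ so that the right side of (5) is at most $\epsilon^2|V|/4$. Since $\mathcal E_{B_0}(H)\le\rho L^dM^2$, Lemma 7 provides $p$ with $\mathcal E_{B_0}(H-p)\le\epsilon^2L^d/4$. Removing a point affects only its own cell, so $\mathcal E_W(G-Y(W))\le\epsilon^2|W|/4$. By Proposition 6, for every cube $V$,
$$\limsup_{n\to\infty}n^{-d}\operatorname{Var}\big(H(X_{nV})-Y(nV)\big)\le\epsilon^2|V|.\tag{6}$$

Take $V=[0,1)^d$. All limit points of $(n^{-d}\operatorname{Var}H(X_{nV}))^{1/2}$ lie within $\epsilon$ of $\sigma_p$. As $\epsilon$ is arbitrary, this quantity has a limit $\sigma$, and $|\sigma-\sigma_p|\le\epsilon$.

By (6), the centred and normalized vectors for $H$ and for $Y$ are asymptotically within $O(\epsilon)$ of each other in $L^2$. Their covariances and characteristic functions thus differ asymptotically by $O(\epsilon)$. Applying Step 1 and letting $\epsilon\to0$ proves the asserted convergence.

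Finally, Proposition 6 and (S1)–(S2) give
$$\sigma^2\le\lim_{n\to\infty}\rho n^{-d}\int_{nV}\|\Delta_{nV-x}\|^2dx=\rho\,\mathbb E_0\Delta^2.\qquad∎$$

## 5. Proof of Theorem 2

### Part (a)

We construct an operator whose commutator with $H$ has expectation of order $|W|$, but whose own fluctuations are of order at most $|W|^{1/2}$.

**Step 1: $\|K_B\|<1$.** We use the translation argument of Amrein and Berthier [AB]. If $\|K_B\|=1$, compactness gives a nonzero $f$ supported in $B$ with $\langle f,Kf\rangle=\|f\|^2$. Hence $Kf=f$.

The unitary operators defined by $(U_af)(x+a)=u_a(x)f(x)$ commute with $K$. So the functions $U_{te_1}f$, $0\le t\le1$, are fixed by $K$ and supported in one bounded set. They are linearly independent, since the essential supremum of $x_1$ on the support is different for each $t$. This contradicts the local trace class property.

**Step 2: a move with nonzero amplitude.** For tuples $\xi',\xi$ of equal length, write $K[\xi',\xi]$ for the matrix $[K(\xi'_i,\xi_j)]$. For $\xi,\xi'\in B^k$, define the Fredholm minor
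$$J_B(\xi',\xi)=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{B^l}\det K[(\xi',w),(\xi,w)]\,dw.\tag{7}$$
A positive semidefinite kernel with diagonal at most $\rho$ has all its $r\times r$ minors bounded by $\rho^r$. So the series converges uniformly, and $J_B$ is continuous.

By Step 1 and Fredholm's formula for minors in terms of the resolvent,
$$J_B(\xi,\xi)=\det(I-K_B)\,\det\Big[K(\xi_i,\xi_j)+\big\langle K(\cdot,\xi_i),(I-K_B)^{-1}K(\cdot,\xi_j)\big\rangle_{L^2(B)}\Big].$$
The added matrix is positive semidefinite. Regularity therefore gives $J_B(\xi,\xi)>0$ when the points of $\xi$ are distinct.

Fix $\zeta\in Z$. Then $J_B((\zeta,y),(\zeta,x))\ne0$ on a neighbourhood of the diagonal in $A\times A$. It follows that
$$\int_{A\times A}\big|H(\zeta\cup\{x\})-H(\zeta\cup\{y\})\big|\,\big|J_B((\zeta,y),(\zeta,x))\big|\,dx\,dy>0.$$
Otherwise $H(\zeta\cup\{\cdot\})$ would be locally a.e. constant on the connected set $A$, contrary to condition 2.

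Integrate over $\zeta$ and substitute $y=x+v$. By Fubini's theorem, there are $v\in\mathbb R^d$ and a measurable set $U\subset Z\times(A\cap(A-v))$ such that
$$a_0:=\int_U|\delta(\xi)|\,|J_B(\tau\xi,\xi)|\,d\xi\in(0,\infty),\tag{8}$$
where $\tau(\zeta,x)=(\zeta,x+v)$ and $\delta(\xi)=H(\xi)-H(\tau\xi)$.

Translating $B$ and $U$ together does not change $a_0$. Indeed, the phases $u_a$ cancel at the integration variables in (7), and the remaining ones do not affect $|J_B|$.

**Step 3: the test operator.** Let $W$ be a cube at least as large as $B$. It contains a family $\mathcal B$ of at least $2^{-d}|W|/|B|$ disjoint translates of $B$. We use $U,\tau,\delta$ also for the translated objects attached to each $B'\in\mathcal B$. We may assume that $H(X_W)\in L^2$.

Use the construction of Section 2 with $m>k$. For $\xi,\xi'\in(B')^k$, put
$$J^{(m)}_{B'}(\xi',\xi)=\frac{m!}{(m-k)!}\int_{(\widehat W\setminus B')^{m-k}}\Psi(\xi',\eta)\overline{\Psi(\xi,\eta)}\,d\eta.$$
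Expanding $\prod_j(1-1_{B'}(\eta_j))$ and using (3) shows that this is the series (7) for $B'$ and the kernel $K^{(m)}$. By Mercer's theorem, $K^{(m)}\to K$ uniformly on $W\times W$, and $K^{(m)}(x,x)\le\rho$. Hence $J^{(m)}_{B'}\to J_{B'}$ pointwise.

Choose a measurable $\vartheta$ on $U$ with $|\vartheta|=1$ and $\vartheta(\xi)\delta(\xi)J^{(m)}_{B'}(\tau\xi,\xi)\ge0$. Define a contraction on $L^2((B')^k)$ by
$$T_0f(\xi)=1_U(\xi)\,\vartheta(\xi)f(\tau\xi).$$
Let $T$ be the average of the conjugates of $T_0$ under permutations of the $k$ coordinates. Then $\|T\|\le1$, and $\langle f,Tg\rangle=\langle f,T_0g\rangle$ for antisymmetric $f$ and $g$.

Decompose $L^2(\widehat W^m)$ according to which coordinates lie in $B'$. On a summand with exactly $k$ such coordinates, let $T_{B'}$ act as $T$ on those coordinates. On the other summands, let it be zero. The operator
$$O=\sum_{B'\in\mathcal B}T_{B'}$$
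commutes with permutations.

Define $T^{(i)}_{B'}$ in the same way from the $m-1$ coordinates other than $x_i$, and put $O^{(i)}=\sum_{B'}T^{(i)}_{B'}$. Both $T_{B'}$ and $T^{(i)}_{B'}$ are contractions commuting with multiplication by $1_{B'}(x_i)$. They agree on functions supported in $\{x_i\notin B'\}$.

Thus $(T_{B'}-T^{(i)}_{B'})\Psi$ is supported in $\{x_i\in B'\}$ and has norm at most $2\|1_{B'}(x_i)\Psi\|$. For fixed $i$, these vectors are orthogonal. Lemma 5 gives
$$\|\Pi O\Psi\|^2\le4\sum_i\sum_{B'}\|1_{B'}(x_i)\Psi\|^2\le4\rho|W|.\tag{9}$$
The same bound holds for $O^*$, which is built in the same way from $T^*$.

**Step 4: the uncertainty principle.** Let $F=H(\{x_1,\dots,x_m\}\cap W)$. By (2), $F\Psi\in L^2$. Put
$$\Gamma_m=\langle F\Psi,O\Psi\rangle-\langle O^*\Psi,F\Psi\rangle.$$
Condition 1 says that $F(\xi,\eta)-F(\tau\xi,\eta)=\delta(\xi)$ for $\xi\in U$ and $\eta$ outside $B'$. Therefore
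$$\begin{aligned}\Gamma_m&=\sum_{B'}\binom mk\int_U\int_{(\widehat W\setminus B')^{m-k}}\vartheta(\xi)\delta(\xi)\,\Psi(\tau\xi,\eta)\overline{\Psi(\xi,\eta)}\,d\eta\,d\xi\\&=\frac1{k!}\sum_{B'}\int_U|\delta(\xi)|\,|J^{(m)}_{B'}(\tau\xi,\xi)|\,d\xi.\end{aligned}$$
By Fatou's lemma and (8), $\liminf_m\Gamma_m\ge a_0\,\#\mathcal B/k!$.

On the other hand, the components along $\Psi$ cancel in the definition of $\Gamma_m$, because $F$ is real. By (9) and (2),
$$|\Gamma_m|\le\|\Pi F\Psi\|\big(\|\Pi O\Psi\|+\|\Pi O^*\Psi\|\big)\le4\big(\rho|W|\,p_m^{-1}\operatorname{Var}H(X_W)\big)^{1/2}.$$
Letting $m\to\infty$, we obtain
$$\operatorname{Var}H(X_W)\ge\frac{1}{16\rho}\Big(\frac{a_0}{2^dk!\,|B|}\Big)^2|W|.\qquad∎$$

### Part (b)

Suppose that $H$ is additive and has no shielded move. Take $k\ge2$ disjoint open balls $A_1,\dots,A_k$, and a cube $B$ containing their $(R+1)$-neighbourhoods.

By additivity, condition 1 holds with $A=A_i$ for every $\zeta\in\prod_{l\ne i}A_l$. So condition 2 fails for almost every such $\zeta$. Changing one coordinate at a time, we see that $H$ is a.e. constant on $A_1\times\dots\times A_k$.

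For $d\ge2$, the space of $k$-tuples of distinct points is connected. For $d=1$, permutations act transitively on its components. In both cases $H$ is a.e. constant on $(\mathbb R^d)^k$. Taking the points far apart identifies the constant as $kH(\{0\})$. ∎

## 6. Proof of Corollary 3

### 6.1 Minimal spanning trees

Let $G_t(\xi)$ be the graph joining points of $\xi$ at distance at most $t$, and let $c_t(\xi)$ be its number of components. By Kruskal's algorithm, a minimal spanning tree of a nonempty set $\xi$ has $c_t(\xi)-1$ edges longer than $t$. This gives the classical formula
$$H(\xi)=\sum_{e\in\mathrm{MST}(\xi)}|e|^\alpha=\int_0^\infty\alpha t^{\alpha-1}(c_t(\xi)-1)\,dt.\tag{10}$$
We set $H(\emptyset)=0$.

**Stabilization.** Work under $\mathbb P_0$, and put $\eta=X_V\setminus\{0\}$. If $\eta=\emptyset$, then $\Delta_V=0$. Otherwise
$$\Delta_V=\int_0^\infty\alpha t^{\alpha-1}(1-m_V(t))\,dt,$$
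where $m_V(t)$ counts the components of $G_t(\eta)$ that have a point within distance $t$ of the origin. A packing argument gives $m_V(t)\le3^d$.

Only finitely many points lie within distance $t$ of the origin, and any connection between two of them uses a finite path. So, for each $t$, we have $m_V(t)=m_{\mathbb R^d}(t)$ once $\operatorname{dist}(0,V^c)$ is large enough.

Let $E_t$ be the event that some cube of side $t/(3\sqrt d)$ inside $\{|x|\le2t\}$ contains no point of $X\setminus\{0\}$. We claim that $\eta\ne\emptyset$ and $m_V(t)\ne1$ together imply $E_t$. We first show that $\operatorname{diam}V>t$, and that some $p\in V$ satisfies $|p|\le t$ and $\operatorname{dist}(p,\eta)>t/3$.

- If $m_V(t)=0$, all points of $\eta$ are farther than $t$ from the origin. Take $p=0$.
- If $m_V(t)\ge2$, take $y,y'$ in different components with $|y|,|y'|\le t$. Then $|y-y'|>t$. If the whole segment $[y,y']$ were within $t/3$ of $\eta$, steps of length at most $t/3$ along it would produce a path from $y$ to $y'$ in $G_t(\eta)$. So the segment contains a suitable $p$.

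In both cases $V$ contains a cube of side $t/(3\sqrt d)$ that contains $p$. This cube has diameter $t/3$, which proves the claim.

Now let $t\ge1$, and consider the grid of mesh $u=t/(9\sqrt d)$. A cube of side $3u$ contains at least two grid cubes. So if $X-x\in E_t$ for some $x\in X\cap[0,1]^d$, then some grid cube within distance $2t+\sqrt d$ of the origin is empty. There are at most $C(d)$ such grid cubes. The definition of $\mathbb P_0$, the Cauchy–Schwarz inequality and (1) give
$$\rho\,\mathbb P_0(E_t)\le\big(\mathbb EN([0,1]^d)^2\big)^{1/2}\big(C(d)\,e^{-\rho u^d}\big)^{1/2}.$$

In particular, $X\ne\{0\}$ almost surely. Moreover, for every $V\ni0$,
$$|\Delta_V|\le3^d\int_0^\infty\alpha t^{\alpha-1}1_{E_t}\,dt,$$
and the right side belongs to $L^2(\mathbb P_0)$ by Minkowski's inequality. This proves (S1). Dominated convergence, first in $t$ and then under $\mathbb P_0$, proves (S2).

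**A shielded move.** Let $\epsilon=1/(10\sqrt d)$, $B=[-10,10)^d$ and $A=\{|x|<\epsilon\}$. Let $Z$ consist of the $2d$-tuples having one point within $\epsilon$ of each of $\pm e_1,\dots,\pm e_d$. Take $\zeta\in Z$, $x\in A$ and a finite set $\eta\subset B^c$.

For $t\le5$, no edge joins $\eta$ to $\zeta\cup\{x\}$. Hence
$$c_t(\eta\cup\zeta\cup\{x\})=c_t(\eta)+c_t(\zeta\cup\{x\}).$$

For $t>5$, the set $\zeta\cup\{x\}$ is a clique. Given $p\notin B$, choose $e\in\{\pm e_i\}$ with $p\cdot e=|p|_\infty$. Then
$$|p|-|p-e|=\frac{2|p|_\infty-1}{|p|+|p-e|}\ge\frac1{2\sqrt d}>2\epsilon.$$
So some point of $\zeta$ is closer to $p$ than $x$ is. It follows that $c_t(\eta\cup\zeta\cup\{x\})=c_t(\eta\cup\zeta)$, which does not depend on $x$. By (10), condition 1 holds.

Since $1+2\epsilon<\sqrt2-2\epsilon$, the minimal spanning tree of $\zeta\cup\{x\}$ is the star centred at $x$. Its weight is $\sum_{y\in\zeta}|x-y|^\alpha$. This expression is real-analytic and unbounded on $\mathbb R^d\setminus\zeta$, which is connected for $d\ge2$. So it is not constant on $A$, and condition 2 holds. Theorem 2(a) gives $\sigma^2>0$ for regular $K$.

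### 6.2 Persistent Betti numbers

**Stabilization.** We use a rank argument in the spirit of [HST]. By the persistent nerve theorem, $\beta_j^{r,s}$ can be computed from the Čech complexes at radii $r$ and $s$. Orient simplices lexicographically, and let $\partial^r,\partial^s$ be the boundary maps.

Let $f_j^r$ be the number of $j$-simplices at radius $r$, and let $\pi$ delete those simplices from a chain. A boundary at radius $s$ is a cycle at radius $r$ exactly when $\pi$ annihilates it. Therefore
$$\beta_j^{r,s}=f_j^r-\operatorname{rank}\partial_j^r-\operatorname{rank}\partial_{j+1}^s+\operatorname{rank}(\pi\partial_{j+1}^s).$$

Each of the four terms is the dimension of the span of a family of chains indexed by simplices. These simplices have at most $j+2$ vertices and diameter at most $2s$. Whether a simplex belongs to the family, and which chain it contributes, depend only on its own vertices.

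Fix one term. Let $U_V$ be spanned by the chains indexed by simplices of $X_V$ that contain $0$, and let $U'_V$ be spanned by the others. Removing $0$ decreases the term by
$$\dim U_V-\dim(U_V\cap U'_V).$$
This number lies between $0$ and $N(\{|x|\le2s\})^{j+1}$. The upper bound has all moments under $\mathbb P_0$, since
$$\rho\,\mathbb E_0N(\{|x|\le2s\})^q\le\mathbb EN([-2s,1+2s]^d)^{q+1}.$$

Once $V\supset\{|x|\le2s\}$, the space $U_V$ is a fixed finite-dimensional space $U$. Finitely many simplices suffice to express a basis of $U\cap U'_{\mathbb R^d}$. So $U\cap U'_V=U\cap U'_{\mathbb R^d}$ when $\operatorname{dist}(0,V^c)$ is large. Thus $\Delta_V$ is eventually constant, and (S1)–(S2) follow by dominated convergence.

**Positivity.** The functional is additive with $R=2s$, so we can use Theorem 2(b).

For $j=0$, a single point gives the value $1$, while two nearby points give $1\ne2$.

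For $1\le j\le d-1$, a single point gives $0$. Let $\Sigma$ be the sphere of radius $3s$ in $\mathbb R^{j+1}\times\{0\}$. If $\xi$ is at Hausdorff distance less than $r$ from $\Sigma$, then
$$\Sigma\subset\xi^r\subset\xi^s\subset\{x:\operatorname{dist}(x,\Sigma)\le2s\}.$$
The last set retracts onto $\Sigma$, so $\beta_j^{r,s}(\xi)\ge1$. For large $k$, such $\xi$ form a nonempty open set of $k$-tuples.

In both cases Theorem 2 gives $\sigma^2>0$ for regular $K$. ∎

## 7. Proof of Corollary 4

Put $H(\xi)=\int_{\mathbb R}(g(\xi-u)-g(\emptyset))\,du$ and $b=2R\|g\|_\infty$. This functional is additive, and $|D_xH|\le b$. Also, $\Delta_V$ does not depend on $V$ once $V\supset[-R,R]$. So $H$ is weakly stabilizing.

The integrals $H(X_{[0,T)})$ and $\int_0^T(g(X-u)-g(\emptyset))\,du$ differ only through $u\in[-R,0]\cup[T-R,T]$. Hence
$$\big|S_T-\big(H(X_{[0,T)})-\mathbb EH(X_{[0,T)})\big)\big|\le4b.\tag{11}$$
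Theorem 1 with $V_i=[0,t_i)$ now gives convergence of the finite-dimensional distributions.

For tightness, let $N=N([0,T+R])$. The variable $S_T$ is a bounded function of $X_{[0,T+R]}$. It satisfies $|D_xS_T|\le b$ and $|D_x(S_T^2)|\le b(2|S_T|+b)$. Applying Proposition 6 to $S_T$ and to $S_T^2$, we get
$$\mathbb ES_T^4=\operatorname{Var}(S_T^2)+(\operatorname{Var}S_T)^2\le b^2\,\mathbb E\big[N(2|S_T|+b)^2\big]+(b^2\,\mathbb EN)^2.$$
For $T\ge1$, by (1) and Cauchy–Schwarz, the right side is at most $CT(\mathbb ES_T^4)^{1/2}+CT^2$. Hence $\mathbb ES_T^4\le C'T^2$. For $T\le1$, the same bound follows from $|S_T|\le2T\|g\|_\infty$. Since the increments are stationary, Kolmogorov's criterion gives tightness.

Finally, suppose that $K$ is regular and $\sigma_g=0$. By Theorem 2, $H(\xi)=c\,\#\xi$ for almost every $\xi$, where $c=H(\{0\})$. Since $X$ has correlation functions, almost surely this identity holds for all its finite subsets. The last assertion then follows from (11). ∎

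## References

[AB] W. Amrein, A. Berthier, On support properties of $L^p$-functions and their Fourier transforms, *J. Funct. Anal.* 24 (1977).

[Al] K. Alexander, The RSW theorem for continuum percolation and the CLT for Euclidean minimal spanning trees, *Ann. Appl. Probab.* 6 (1996).

[ALOV] N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials II, *Ann. of Math.* 199 (2024).

[BD] A. Bufetov, A. Dymov, A functional limit theorem for the sine-process, arXiv:1701.00111.

[Bj] M. Björklund, Higher-order hyperuniformity of random measures, arXiv:2609.07502.

[BL] C. Biscio, F. Lavancier, Brillinger mixing of determinantal point processes and statistical applications, *Electron. J. Stat.* 10 (2016).

[BYY1] B. Błaszczyszyn, D. Yogeshwaran, J. Yukich, Limit theory for geometric statistics of point processes having fast decay of correlations, *Ann. Probab.* 47 (2019).

[BYY2] B. Błaszczyszyn, D. Yogeshwaran, J. Yukich, Limit theory for Lipschitz-localized statistics in random geometric models, arXiv:2605.28430.

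[CL] O. Costin, J. Lebowitz, Gaussian fluctuation in random matrices, *Phys. Rev. Lett.* 75 (1995).

[CXY] T. Cong, A. Xia, J. Yukich, Quantitative CLTs for geometric statistics of dependent marked point processes, arXiv:2606.27898.

[FH] F. Frommer, M. Hanke, (Non-)hyperuniformity of second order statistics of point processes, arXiv:2607.00587.

[HKPV] J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, Determinantal processes and independence, *Probab. Surv.* 3 (2006).

[HOS] C. Hirsch, M. Otto, A. M. Svane, Normal approximation for Gibbs processes via disagreement couplings, arXiv:2309.00394.

[HST] Y. Hiraoka, T. Shirai, K. D. Trinh, Limit theorems for persistence diagrams, *Ann. Appl. Probab.* 28 (2018).

[KL] H. Kesten, S. Lee, The central limit theorem for weighted minimal spanning trees on random points, *Ann. Appl. Probab.* 6 (1996).

[LS] V. Leonov, A. Shiryaev, On a method of calculation of semi-invariants, *Theory Probab. Appl.* 4 (1959).

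[Ly] R. Lyons, Determinantal probability measures, *Publ. Math. IHÉS* 98 (2003).

[MS] J. Mingo, R. Speicher, Sharp bounds for sums associated to graphs of matrices, *J. Funct. Anal.* 262 (2012).

[PDL] A. Poinas, B. Delyon, F. Lavancier, Mixing properties and central limit theorem for associated point processes, *Bernoulli* 25 (2019).

[PY] M. Penrose, J. Yukich, Central limit theorems for some graphs in computational geometry, *Ann. Appl. Probab.* 11 (2001).

[So] A. Soshnikov, Gaussian limit for determinantal random point fields, *Ann. Probab.* 30 (2002).

[Ta] S. Tada, Central limit theorems for persistent Betti numbers, arXiv:2609.06510.

[YSA] D. Yogeshwaran, E. Subag, R. Adler, Random geometric complexes in the thermodynamic regime, *Probab. Theory Related Fields* 167 (2017).
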